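# Serrin-critical singularities: measurable coefficients, complete expansions, and the exact deviation from radial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu–Yang and Ma–Zang found the leading behaviour of isolated singularities of $-\Delta_pu=u^{n(p-1)/(n-p)}$. We strengthen this theorem in two ways. First, we prove an exact asymptotic law when the operator and the coefficient of the source are merely measurable in $x$, with no symmetry and no limiting equation. Second, for the original equation we give the logarithmic expansion to all orders and the exact leading nonradial term, and we show that every such term occurs.

## 1. Known and new results

Throughout, $1<p<n$, $B_r^*=B_r\setminus\{0\}\subset\mathbb R^n$, and
$$
\alpha=\frac{n-p}{p-1},\quad q=\frac n\alpha,\quad \kappa=q-p+1=\frac p\alpha,\quad A=\Big(\frac{(p-1)\alpha^p}{p}\Big)^{1/\kappa},\quad t=\log\frac1{|x|}.
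$$

### Known results

A nonnegative solution of
$$-\Delta_pu=u^q\quad\text{in }B_1^*\tag{1.1}$$
either has a removable singularity or satisfies
$$u(x)=(A+o(1))|x|^{-\alpha}t^{-1/\kappa}.\tag{1.2}$$
This is due to Aviles [1] for $p=2$ and to Guedda–Véron [9] for radial solutions. The general case was proved by Xu–Yang [18] for weak solutions, and independently by Ma–Zang [13] for $C^2$ solutions.

The strongest refinement I know is due to Ma–Zang [14, Theorem 1.3]. Their theorem on systems, applied with equal components, gives
$$u=A|x|^{-\alpha}t^{-1/\kappa}\Big[1-\frac n{p^2}\frac{\log t}t+\frac bt+O\Big(\frac{\log^2t}{t^2}\Big)\Big].\tag{1.3}$$
Their proof includes a power-decay estimate for the angular part. They also find the leading term when the source has a bounded coefficient whose spherical means have a positive logarithmic Cesàro limit.

For $p=2$, radial solutions with higher logarithmic corrections were constructed in [6]. The inequality $0\le-\Delta_pu\le Cu^q$ is treated in [17, 12]. Exponents below $q$ are treated in [2], and exponents above $q$, up to the Sobolev exponent, in [19, 20]. All these exact asymptotics concern rotation-invariant operators.

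### Operators with measurable coefficients

Let $\mathcal Lu=-\operatorname{div}\mathcal A(x,\nabla u)$, where $\mathcal A$ is measurable in $x$ and continuous in $\xi$. We omit $x$ from the notation and assume, uniformly for a.e. $x$:

**(A1)** $\mathcal A(\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p$, $|\mathcal A(\xi)|\le\Lambda|\xi|^{p-1}$, and $\mathcal A(\lambda\xi)=\lambda^{p-1}\mathcal A(\xi)$ for $\lambda>0$.

**(A2)** For each $\varepsilon>0$ there is $C_\varepsilon>0$ such that
$$|\xi-\xi'|^p\le\varepsilon(|\xi|+|\xi'|)^p+C_\varepsilon(\mathcal A(\xi)-\mathcal A(\xi'))\cdot(\xi-\xi').$$

Condition (A2) is uniform strict monotonicity. One example is $(a(x)\xi\cdot\xi)^{(p-2)/2}a(x)\xi$, with $a$ symmetric, measurable and uniformly elliptic. No variational structure is required.

A *fundamental solution* is a positive solution of $\mathcal LG=0$ in $B_{1/2}^*$ such that $\int\mathcal A(\nabla G)\cdot\nabla\varphi=1$ whenever $\varphi\in C_c^\infty(B_{1/2})$ equals $1$ near $0$. One is constructed in §4.3. Fix any such $G$.

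**Theorem 1.** *Let $p-1<s\le q$, and let $K$ be measurable with $0\le K\le K_0|x|^{\alpha s-n}$. For $s=q$ this just means that $K$ is bounded and nonnegative. Put*
$$I(r)=\int_{r<|y|<1/4}KG^s\,dy.$$
*Let $u\in W^{1,p}_{\rm loc}(B_{R_0}^*)$, $R_0\le1$, be a nonnegative weak solution of $\mathcal Lu=Ku^s$. Then exactly one of the following holds.*

1. *$u$ extends to a locally Hölder continuous weak solution in $B_{R_0}$.*
2. *$I(0+)<\infty$, and $u/G$ has a finite positive limit at $0$.*
3. *$I(0+)=\infty$, and as $x\to0$,*
$$u(x)=(1+o(1))\,G(x)\Big[\frac{s-p+1}{p-1}\,I(|x|)\Big]^{-1/(s-p+1)}.$$

*The same holds for $s>q$ if $u\le C|x|^{-\alpha}$. For every $s>p-1$ and all such $\mathcal A,K$, there is a continuum of nonremovable solutions in $B_{1/2}^*$ with $u\le C|x|^{-\alpha}$.*

**Example.** Let $H$ be a strictly convex norm, $C^1$ away from $0$, with dual norm $H_0$. Take $\mathcal A=\nabla(H^p/p)$, $K=1$ and $s=q$. For $G=c_0H_0^{-\alpha}$ we have $\mathcal A(\nabla G)=-(c_0\alpha)^{p-1}H_0^{-n}x$, so the normalization is $(c_0\alpha)^{p-1}\int_{S^{n-1}}H_0^{-n}=1$. Hence $I(r)=c_0^\kappa\alpha^{1-p}\log\frac1{4r}$, and every singular solution satisfies
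$$u(x)=(A+o(1))H_0(x)^{-\alpha}t^{-1/\kappa}.$$
The Euclidean norm gives (1.2).

Theorem 1 also covers the inequality $0\le\mathcal Lu\le Cu^q$, by taking $K=\mathcal Lu/u^q$.

### Fine structure for the $p$-Laplacian

A *radial profile* is the germ at $0$ of a positive radial solution of $-\Delta_pU=U^q$ with a nonremovable singularity. Put
$$\mu_k=\frac\alpha2+\sqrt{\frac{\alpha^2}4+\frac{k(k+n-2)}{p-1}},\qquad \nu_k=\frac{\alpha(\mu_k+1)}{2\mu_k-\alpha}.$$

**Theorem 2.** *Let $u\ge0$ be a weak solution of (1.1) with a nonremovable singularity.*

**(a)** *There are polynomials $Q_j$ of degree at most $j$, depending only on $n,p$, and a constant $c_u$, such that with $\ell=\frac qp\log t+c_u$ and for every $N$,*
$$u(x)=A|x|^{-\alpha}\Big[t+\ell+\sum_{j=1}^N\frac{Q_j(\ell)}{t^j}+O\Big(\frac{\log^{N+1}t}{t^{N+1}}\Big)\Big]^{-1/\kappa}.$$

**(b)** *Either $u$ is radial, or there is a unique triple $(U,k,Y)$, consisting of a radial profile, an integer $k\ge1$ and a nonzero spherical harmonic of degree $k$, such that, uniformly in direction,*
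$$\frac{u(x)}{U(|x|)}=1+|x|^{\mu_k}t^{\nu_k}\big(Y(x/|x|)+o(1)\big).\tag{1.4}$$

**(c)** *Conversely, every such triple is realized by a solution in some punctured ball.*

Since $\mu_1=\alpha+1$ and $\nu_1=\alpha$, every singular solution therefore satisfies
$$u(x)=U(|x|)+\big(\mathbf b\cdot x+o(|x|)\big)\Big(\log\frac1{|x|}\Big)^{(n-p)/p}$$
for some $\mathbf b\in\mathbb R^n$. Every $\mathbf b$ occurs, so this rate is optimal, including the power of the logarithm.

To my knowledge, the following are new: Theorem 1 for general operators, the extension of (1.3) to all orders, and parts (b) and (c) of Theorem 2.

### Sources of the methods

Describing $u$ through its enclosed mass is the approach of [14] for $\Delta_p$. There, blow-up limits are identified using $C^1$ compactness and the classification of $p$-harmonic functions. Neither tool is available under (A1)–(A2).

We use instead a scale-invariant identity for the quotient $u/G$, related to the Picone and Díaz–Saá identities, together with Minty's monotonicity trick. For zero source this gives a ratio limit theorem for fundamental solutions. See [3, 8] for related uniqueness results; no priority is claimed for that special case.

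Theorem 2 is modelled on the refined asymptotics known for the Yamabe equation [11, 10]. The construction in (c) is in the spirit of [5].

## 2. The flux

We use Serrin's local estimates [16] in the following form. Suppose that $v\ge0$ is a $W^{1,p}$ solution of $\mathcal Lv=Vv^{p-1}+g$ in $B(z,2\rho)$, where $g$ is bounded and $\rho^{p-n/\tau}\|V\|_{L^\tau}\le V_0$ for some $\tau>n/p$. Then, on $B=B(z,\rho)$,
$$\sup_Bv+\rho^\gamma[v]_{C^\gamma(B)}+\rho^{1-n/p}\|\nabla v\|_{L^p(B)}\le C\Big(\inf_Bv+(\rho^p\|g\|_\infty)^{\frac1{p-1}}\Big).\tag{2.1}$$
Here $C$ and $\gamma>0$ depend only on $n,p,\Lambda,\tau,V_0$. Chains of balls give the same estimates on annuli of fixed ratio.

Let $\chi_\epsilon$ be a standard cutoff, equal to $0$ on $B_\epsilon$ and to $1$ outside $B_{2\epsilon}$. Since $p<n$, we have $\|\nabla\chi_\epsilon\|_p\to0$. The next lemma is of Brezis–Lions type [4, 2].

**Lemma 3.** *Let $u\ge0$ be a continuous weak solution of $\mathcal Lu=f$ in $B_{R_0}^*$, with $0\le f\in L^\infty_{\rm loc}(B_{R_0}^*)$. Then $f$ is integrable near $0$. There is $M_0\ge0$ such that*
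$$\int\mathcal A(\nabla u)\cdot\nabla\varphi=M_0\varphi(0)+\int f\varphi\tag{2.2}$$
*for all bounded, compactly supported $\varphi\in W^{1,p}(B_{R_0})$ that are constant near $0$. Define*
$$M(r)=M_0+\int_{B_r}f,\quad P=M^{\frac1{p-1}},\quad S(r)=\max_{|x|=r}u,\quad w(r)=r^\alpha S(r).$$
*Then for $R<R_0$ and every $E\subset B_R^*$ of positive measure,*
$$\inf_Eu\le S(R)+C(n,p,\Lambda)\,P(R)\,|E|^{-\alpha/n}.\tag{2.3}$$

We call $M$ the *flux* of $u$.

*Proof.* Take $0\le\zeta\in C_c^\infty(B_{R_0})$ equal to $1$ near $0$, and $k>0$. Test the equation with $(\chi_\epsilon\zeta)^p(k-u)_+$. Since $f\ge0$, Young's inequality gives
$$\int_{\{u<k\}}(\chi_\epsilon\zeta)^p|\nabla u|^p\le Ck^p\int|\nabla(\chi_\epsilon\zeta)|^p.$$
Thus $1_{\{u<k\}}\nabla u\in L^p$ near $0$, and
$$\int_{\{u<k\}}|\nabla u|^{p-1}|\nabla\chi_\epsilon|\to0.\tag{2.4}$$

Next test with $\chi_\epsilon\zeta(1-u/k)_+$. Differentiating the last factor gives a nonpositive term. Letting $\epsilon\to0$ and then $k\to\infty$, we get $\int f\zeta\le\int\mathcal A(\nabla u)\cdot\nabla\zeta$. Let $M_0\ge0$ be the difference of the two sides. Testing with $\varphi-\varphi(0)\zeta$ gives (2.2).

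For (2.3), suppose that $k=\inf_Eu-S(R)>0$. Let $T=\min\{(u-S(R))_+,k\}\in W_0^{1,p}(B_R)$. Apply (2.2) to $\chi_\epsilon T+(1-\chi_\epsilon)k$. The term containing $(T-k)\nabla\chi_\epsilon$ vanishes in the limit, by (2.4) at the level $S(R)+k$. Hence $\int|\nabla T|^p\le\Lambda kM(R)$. Sobolev's inequality gives $k^p|E|^{(n-p)/n}\le CkM(R)$, which is (2.3). ∎

## 3. The flux determines the solution

**Proposition 4.** *In Lemma 3, suppose that $u>0$, that $W=|x|^pf/u^{p-1}$ is bounded near $0$, and that*
$$\int_{r<|x|<2r}W|x|^{-n}dx\to0\quad\text{as }r\to0.\tag{3.1}$$
*Then one of the following holds.*

* *$u=O(|x|^{-\varepsilon})$ for every $\varepsilon>0$.*
* *$P>0$, $P(2r)/P(r)\to1$, and $u(x)=(1+o(1))P(|x|)G(x)\to\infty$.*

*Proof.* **Step 1: two-sided bounds.** By (2.1) with $g=0$, the Harnack and gradient estimates hold uniformly on small annuli of fixed ratio. For fixed $L>1$ and small $r$ we have
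$$P(r)\le Cw(r),\tag{3.2}$$
$$w(r)\le C_1L^{-\alpha}w(Lr)+C_1P(Lr),\tag{3.3}$$
$$M(r)-M(r/L)=o(1)\,w(r)^{p-1},\tag{3.4}$$
where $C_1\ge1$ does not depend on $L$.

Indeed, (3.2) follows from (2.2), with a cutoff between $B_r$ and $B_{2r}$, and the gradient estimate. Inequality (3.3) follows from (2.3), with $E=B_r\setminus B_{r/2}$ and $R=Lr$, and Harnack's inequality on $E$. Finally, (3.4) follows from (3.1) and Harnack's inequality.

Suppose that $P/w\to0$. Then for each $L$, (3.3) gives $S(r)\le2C_1S(Lr)$ for small $r$. Hence $S(r)=O(r^{-\log(2C_1)/\log L})$. Since $L$ is arbitrary, the first alternative holds.

Otherwise there is $\Gamma\ge4C_1$ such that $w(R)\le\Gamma P(R)$ for arbitrarily small $R$. Fix $L$ with $C_1L^{-\alpha}\le\frac14$. If such an $R$ is small enough, (3.4) gives $P(R)\le2P(R/L)$. Then (3.3) gives
$$w(R/L)\le(\Gamma/4+C_1)P(R)\le\Gamma P(R/L).$$
By induction, $w\le\Gamma P$ at all the radii $L^{-i}R$. Harnack's inequality, the monotonicity of $P$, (3.2) and (3.4) now yield
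$$u(x)\asymp P(|x|)|x|^{-\alpha},\qquad P(2r)/P(r)\to1.\tag{3.5}$$
In particular $u\to\infty$.

This step also applies to $G$, whose flux is $1$. For $G$ the first alternative is excluded by (3.2), so $G\asymp|x|^{-\alpha}$ near $0$.

**Step 2: an identity for the quotient.** Assume (3.5). Choose a new constant $L$ so large that
$$\min_{|x|=R}G\ge2\max_{|x|=LR}G\quad\text{for all small }R.\tag{3.6}$$
Let $r_j\to0$ be arbitrary, and put
$$v_j=\frac u{P(r_j)},\quad f_j=\frac f{M(r_j)},\quad \rho_j=\frac{v_j}G,\quad D_{j,i}=\{L^ir_j\le|x|\le L^{i+1}r_j\}.$$
We must show that $\rho_j\to1$ uniformly on $D_{j,0}$.

Let $\Omega_j=\bigcup_{|i|\le N_j}D_{j,i}$. Choose $N_j\to\infty$ so slowly that $L^{N_j}r_j\to0$ and $P(|x|)/P(r_j)\to1$ uniformly on $\Omega_j$. Then $C^{-1}\le\rho_j\le C$ on $\Omega_j$, and $\int_{\Omega_j}f_j\to0$.

By homogeneity and monotonicity,
$$
\begin{aligned}
\mathcal E_j&:=\big(\mathcal A(\nabla v_j)-\rho_j^{p-1}\mathcal A(\nabla G)\big)\cdot\nabla\rho_j\\
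&=G^{-1}\big(\mathcal A(\nabla v_j)-\mathcal A(\rho_j\nabla G)\big)\cdot(\nabla v_j-\rho_j\nabla G)\ \ge0.
\end{aligned}
$$
Let $\zeta$ be a cutoff supported in $\Omega_j$. Test $\mathcal Lv_j=f_j$ with $\zeta(\rho_j-1)$, test $\mathcal LG=0$ with $\zeta(\rho_j^p-1)/p$, and subtract:
$$\int\zeta\mathcal E_j=\int\zeta(\rho_j-1)f_j-\int\Big[(\rho_j-1)\mathcal A(\nabla v_j)-\frac{\rho_j^p-1}p\mathcal A(\nabla G)\Big]\cdot\nabla\zeta.$$
By (2.1) and the relation $\alpha(p-1)=n-p$,
$$\int_{D_{j,i}}\frac{|\nabla v_j|^{p-1}+|\nabla G|^{p-1}}{|x|}\le C\qquad(|i|\le N_j).$$
For $-N_j\le i<i'\le N_j$, let $\zeta$ rise from $0$ to $1$ across $D_{j,i}$ and fall back to $0$ across $D_{j,i'}$. We obtain
$$\sum_{i<l<i'}\int_{D_{j,l}}\mathcal E_j\le C\sup_{D_{j,i}\cup D_{j,i'}}|\rho_j-1|+o(1).\tag{3.7}$$

**Step 3: annuli of small energy.** *If $|i_j|\le N_j$ and $\int_{D_{j,i_j}}\mathcal E_j\to0$, then $\rho_j\to1$ uniformly on $D_{j,i_j}$.*

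The dilation $v\mapsto R^\alpha v(R\,\cdot)$ preserves the structure constants, the fluxes and the integral of $\mathcal E_j$. So we may assume that the annulus is $D=\{1\le|x|\le L\}$. The operator and $G$ now depend on $j$, which we suppress.

By (2.1), $v_j$ and $G$ are bounded in $W^{1,p}(D)\cap C^\gamma(D)$. They are also bounded away from zero. By (A2),
$$G\nabla\rho_j=\nabla v_j-\rho_j\nabla G\to0\quad\text{in }L^p(D).$$
As $D$ is connected, every subsequence has a further subsequence along which $\rho_j$ tends uniformly to a constant $c>0$. Along it, $\nabla v_j-c\nabla G\to0$ in $L^p(D)$.

Put $g_j=\max_{|x|=L}G\asymp1$. Define $\varphi_j=\min\{(G/g_j-1)_+,1\}$ on $D$, and extend it by $1$ inside and by $0$ outside. By (3.6), it is admissible in (2.2). Therefore
$$\int\mathcal A(\nabla G)\cdot\nabla\varphi_j=1,\qquad\int\mathcal A(\nabla v_j)\cdot\nabla\varphi_j\to1,$$
because the second integral lies between the fluxes of $v_j$ at the two boundary radii. For every $\lambda>0$, monotonicity gives
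$$
\begin{aligned}
0&\le\frac1{g_j}\int_{D\cap\{g_j<G<2g_j\}}\big(\mathcal A(\nabla v_j)-\mathcal A(\lambda\nabla G)\big)\cdot(\nabla v_j-\lambda\nabla G)\\
&=(c-\lambda)(1-\lambda^{p-1})+o(1).
\end{aligned}
$$
If $c\ne1$, any $\lambda$ strictly between $c$ and $1$ contradicts this. So $c=1$.

**Step 4: conclusion.** Taking $i=-N_j$ and $i'=N_j$ in (3.7) bounds the sum by a constant independent of $j$. Hence there are $-N_j<i_j<0<i_j'<N_j$ whose annuli each carry energy $O(1/N_j)$. By Step 3, $\rho_j\to1$ uniformly on these two annuli. Applying (3.7) to them gives $\int_{D_{j,0}}\mathcal E_j\to0$. A last application of Step 3 gives $\rho_j\to1$ uniformly on $D_{j,0}$. ∎

## 4. Proof of Theorem 1

Put $f=Ku^s$, $V=Ku^{s-p+1}$, $W=|x|^pV$ and $\delta=(s-p+1)/(p-1)$.

If $s\le q$, Sobolev's inequality gives $V\in L^{n/(p-1)}_{\rm loc}(B_{R_0}^*)$. If $s>q$, then $V$ is locally bounded by assumption. So by (2.1), $u$ is continuous, and it is either positive or identically zero. Assume $u>0$. Lemma 3 then applies.

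Let $\sigma=s/(s-p+1)>1$. We have
$$W\le K_0(|x|^\alpha u)^{s-p+1},\qquad\text{and hence}\qquad W^\sigma|x|^{-n}\le Cf.\tag{4.1}$$
Since $f$ is integrable near $0$, Hölder's inequality gives (3.1).

### 4.1. The bound $u=O(|x|^{-\alpha})$

Only $s\le q$ needs proof, and then $p\sigma\ge n$. We use point selection as in [15, 14].

Suppose that $x_j\to0$ and $|x_j|^\alpha u(x_j)\to\infty$. Let $y_j$ maximize $(|x_j|/2-|x-x_j|)^\alpha u(x)$ on $\overline B(x_j,|x_j|/2)$. Put
$$2d_j=|x_j|/2-|y_j-x_j|,\qquad l_j=u(y_j)^{-1/\alpha}.$$
Then $d_j/l_j\to\infty$. On $B(y_j,d_j)$ we have $u\le2^\alpha u(y_j)$ and, for large $j$, $|x|\ge l_j$.

The function $v_j(y)=l_j^\alpha u(y_j+l_jy)$ has $v_j(0)=1$. It solves an equation of the same structure, with potential $V_j(y)=l_j^pV(y_j+l_jy)$. On $B_{d_j/l_j}$, writing $x=y_j+l_jy$, we have
$$V_j\le C(l_j/|x|)^{n-\alpha s}\le C,$$
$$\int V_j^\sigma dy=\int_{B(y_j,d_j)}(l_j/|x|)^{p\sigma-n}\,W^\sigma|x|^{-n}dx\to0.$$
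Thus $V_j\to0$ in $L^n(B_{2R})$ for each fixed $R$. By (2.1), $\inf_{B_R}v_j\ge c$ for large $j$, where $c>0$ does not depend on $R$.

On the other hand, (2.3) with $E=B(y_j,Rl_j)$ and a fixed outer radius gives $\inf_{B_R}v_j\le Cl_j^\alpha+CR^{-\alpha}$. Letting $j\to\infty$ and then $R\to\infty$ gives a contradiction.

### 4.2. The classification

By (4.1) and §4.1, $W$ is bounded near $0$. So Proposition 4 applies.

In its first alternative, (2.1) gives $\int_{r<|x|<2r}|\nabla u|^p\le C_\varepsilon r^{n-p-\varepsilon}$. Using the cutoffs $\chi_\epsilon$, we see that $u\in W^{1,p}$ near $0$ and that the equation holds across $0$. Moreover $V\le C_\varepsilon|x|^{\alpha s-n-\varepsilon}$ and $\alpha s-n>-p$. So $V\in L^\tau$ near $0$ for some $\tau>n/p$, and (2.1) gives case 1.

In its second alternative, $u\to\infty$, and for a.e. small $r$,
$$M'(r)=\int_{\partial B_r}Ku^s=-(1+o(1))M(r)^{1+\delta}I'(r).$$
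Thus $(M^{-\delta})'=(\delta+o(1))I'$. If $I(0+)<\infty$, then $M(0+)>0$. If $I(0+)=\infty$, then $M^{-\delta}\sim\delta I$. Since $u\sim M^{1/(p-1)}G$, these are cases 2 and 3.

### 4.3. Existence

This argument does not use $G$. Replace $K$ by $0$ outside $B_{1/2}$. Let $\Gamma,\eta>0$ be constants chosen below, and let $0<\epsilon<1/8$.

For $0\le v\in L^1(B_1)$, solve backwards the equation
$$m'(r)=\int_{\partial B_r}K\min\{v,\Gamma m(r)^{\frac1{p-1}}r^{-\alpha}\}^s,\qquad m(1)=\eta.$$
The right side is Lipschitz in $m\in[0,\eta]$, because $s>p-1$. Also
$$0\le rm'\le\vartheta m,\qquad\vartheta:=|S^{n-1}|K_0\Gamma^s\eta^\delta.$$
So $m$ stays positive, and $m(R)\le(R/r)^\vartheta m(r)$ for $r\le R$.

Let $f_v$ be the above integrand for $|x|\ge\epsilon$, and the constant $m(\epsilon)/|B_\epsilon|$ in $B_\epsilon$. The functions $f_v$ are bounded uniformly in $v$. By Gronwall's inequality they depend continuously on $v$, in every $L^\tau$ with $\tau<\infty$.

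By the Browder–Minty theorem, $\mathcal L\tilde v=f_v$ has a unique solution $\tilde v\in W_0^{1,p}(B_1)$. It is nonnegative, and by (A2) it depends continuously on $f_v$. The map $v\mapsto\tilde v$ has precompact range in $L^1$. Schauder's theorem gives a fixed point $u_\epsilon$, whose flux is $M(r)=m(r)$ for $r\ge\epsilon$.

Assume $\vartheta\le1$. Then the source is at most $C(n)M(|x|)|x|^{-n}$ for $|x|\ge\epsilon$. Combining (2.1), with $V=0$, and (2.3), we get
$$w(r)\le C_2(r/R)^\alpha w(R)+C_2P(R)\qquad(4\epsilon\le r\le\tfrac12,\ r\le R\le1).\tag{4.2}$$
Here $C_2$ depends only on $n,p,\Lambda$. For $R=1$ we set $w(1)=0$; the proof of (2.3) still applies because $u_\epsilon\in W_0^{1,p}(B_1)$.

Choose $\Gamma=4C_2$, and $L\ge2$ with $C_2L^{-\alpha}\le\frac14$. Then take any $\eta$ so small that $\vartheta<\min\{1,n-p\}$ and $(2L)^{\vartheta/(p-1)}\le2$.

For $r\ge1/(2L)$, (4.2) with $R=1$ gives $w(r)\le\Gamma P(r)$. Using $R=Lr$ and induction, the same bound holds on all of $[4\epsilon,\frac12]$. So the truncation is inactive there, and
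$$\mathcal Lu_\epsilon=Ku_\epsilon^s,\qquad u_\epsilon\le\Gamma\eta^{\frac1{p-1}}|x|^{-\alpha}\qquad\text{for }4\epsilon<|x|<\tfrac12.$$

By (2.1), a subsequence converges locally uniformly in $B_{1/2}^*$ as $\epsilon\to0$. Test the difference of two equations with a cutoff times $u_\epsilon-u_{\epsilon'}$. By (A2), the gradients converge in $L^p_{\rm loc}$. Hence the limit $u$ solves the equation.

The fluxes converge too, since
$$M(r)=\int\mathcal A(\nabla u)\cdot\nabla\varphi-\int_{|x|>r}f\varphi$$
for any cutoff $\varphi$ equal to $1$ on $B_r$. Thus $\eta(2r)^\vartheta\le M(r)\le\eta$ for $r<\frac12$. In particular $u\not\equiv0$, so $u>0$. By (3.2) and $\vartheta<n-p$, $u$ is unbounded near $0$.

Distinct values of $\eta=M(\frac12-)$ give distinct solutions. For $K=0$, the function $\eta^{-1/(p-1)}u$ is a fundamental solution. ∎

## 5. Proof of Theorem 2

### 5.1. The equation on the cylinder

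By (1.2), the functions $A^{-1}r^\alpha(\log\frac1r)^{1/\kappa}u(ry)$ converge locally uniformly to $|y|^{-\alpha}$ as $r\to0$. They solve $-\Delta_pv=A^\kappa(\log\frac1r)^{-1}v^q$. The interior $C^{1,\gamma}$ estimates of DiBenedetto and Tolksdorf give $C^1_{\rm loc}$ convergence. The limit has no critical points, so Schauder estimates give $C^\infty_{\rm loc}$ convergence.

Define $\psi(t,\theta)=\log(|x|^\alpha u(x))$, where $x=e^{-t}\theta$. It is smooth for large $t$. Uniformly in $\theta$,
$$te^{\kappa\psi}\to A^\kappa,\qquad\text{and every derivative of $\psi$ of positive order tends to }0.\tag{5.1}$$

Let $D$ be the derivative on $\mathbb R\times S^{n-1}$, let $\nabla$ and $\Delta$ act on the sphere, and put $\xi=\alpha\partial_t+D\psi$. We have $Du=u\xi$ and
$$|x|^p\Delta_pu=\operatorname{div}(|Du|^{p-2}Du)-(n-p)|Du|^{p-2}u_t.$$
So (1.1) becomes
$$\psi_{tt}+\Delta\psi+(p-2)\frac{D^2\psi(\xi,\xi)}{|\xi|^2}+(p-1)(\alpha\psi_t+|D\psi|^2)+|\xi|^{2-p}e^{\kappa\psi}=0.$$
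The total coefficient of $\psi_{tt}$ is $p-1+O(|\nabla\psi|^2)$. Dividing by it gives
$$\psi_{tt}+\frac{\Delta\psi}{p-1}+F(\psi,\psi_t)=\mathcal R,\qquad F(y,z)=z(\alpha+z)+\frac{(\alpha+z)^{2-p}e^{\kappa y}}{p-1}.\tag{5.2}$$
Here $\mathcal R$ is a smooth function, near the origin, of $e^{\kappa\psi}$, $\psi_t$ and $J=(\nabla\psi,\nabla\psi_t,\nabla^2\psi)$. It satisfies $\mathcal R=O(|J|^2)$.

### 5.2. Radial profiles

For a radial profile write $\Psi$ in place of $\psi$, so that $\Psi''+F(\Psi,\Psi')=0$. Put $X=A^{-\kappa}e^{\kappa\Psi}$ and $Z=\Psi'/\alpha$. Then $tX\to1$, $Z\to0$, and
$$X'=pXZ,\qquad Z'=\Phi(X,Z):=-\alpha\Big[Z(1+Z)+\frac Xp(1+Z)^{2-p}\Big].$$

The equation $pX\zeta\zeta'=\Phi(X,\zeta)$ has a unique formal solution $\zeta=\sum_{j\ge1}\zeta_jX^j$. Indeed, at order $X^j$ the coefficient $\zeta_j$ appears only through $-\alpha\zeta_j$, and no later coefficient appears. The first two coefficients are
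$$\zeta_1=-\frac1p,\qquad\zeta_2=-\frac{p-1}{p^2}-\frac1{p\alpha}=-\frac q{p^2}.$$
The error $E=Z-\sum_{j\le N}\zeta_jX^j$ satisfies $E'=(-\alpha+o(1))E+O(t^{-N-1})$. Hence $E=O(t^{-N-1})$ for every $N$.

Consequently $\tau=1/X$ satisfies $\tau'=-pZ/X=1+\frac qp\tau^{-1}+\cdots$, an asymptotic series in $1/\tau$ whose coefficients depend only on $n,p$. Integrating $dt/d\tau$ gives
$$t=\tau-\frac qp\log\tau-c+\sum_{j=1}^Nd_j\tau^{-j}+O(\tau^{-N-1}),$$
where only $c$ depends on the profile.

Write $\tau=t+\ell+\varrho$ with $\ell=\frac qp\log t+c$. Then $\varrho\to0$, and
$$\varrho=\frac qp\log\Big(1+\frac{\ell+\varrho}t\Big)-\sum_{j=1}^N\frac{d_j}{t^j}\Big(1+\frac{\ell+\varrho}t\Big)^{-j}+O(t^{-N-1}).$$
By the implicit function theorem, $\varrho$ agrees up to $O(t^{-N-1})$ with an analytic function of $(1/t,\ell/t)$ that vanishes at the origin. Its Taylor term of degree $j\le N$ has the form $t^{-j}Q_j(\ell)$, with $Q_j$ independent of $N$. This proves (a) for radial profiles.

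In particular, $X=1/t+O(t^{-2}\log t)$ and $Z=-1/(pt)+O(t^{-2}\log t)$. So $b_1=F_z$ and $b_0=F_y$, evaluated along the profile, satisfy
$$b_1=\alpha-\frac\alpha t+O\Big(\frac{\log t}{t^2}\Big),\qquad b_0=\frac\alpha t+O\Big(\frac{\log t}{t^2}\Big).\tag{5.3}$$

For $k\ge1$ and any continuous coefficients satisfying (5.3), consider
$$y''+b_1y'+\Big(b_0-\frac{k(k+n-2)}{p-1}\Big)y=0.\tag{5.4}$$
We use Levinson's theorem [7, Ch. 3, Theorem 8.1] in the following form. Suppose that $A_0$ has distinct real eigenvalues and $R(t)$ is integrable. Then $\mathbf y'=(A_0+A_1/t+R)\mathbf y$ has a basis of solutions $(\mathbf v_i+o(1))\exp\int^t\lambda_i$. Here $\mathbf v_i$ are the eigenvectors of $A_0$, and $\lambda_i(t)$ are the corresponding eigenvalues of $A_0+A_1/t$.

For (5.4), these eigenvalues are $-\mu_k+\nu_k/t+O(t^{-2})$ and $\mu_k-\alpha+O(1/t)$. The value of $\nu_k$ comes from the relation $(\alpha-2\mu_k)\nu_k+\alpha\mu_k+\alpha=0$. So (5.4) has solutions $\phi,\tilde\phi$ with
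$$\phi\sim t^{\nu_k}e^{-\mu_kt},\qquad\phi'/\phi\to-\mu_k,\qquad\tilde\phi'/\tilde\phi\to\mu_k-\alpha>0.\tag{5.5}$$

### 5.3. A dominant-mode lemma

The next lemma is an invariant-cone argument of Agmon–Nirenberg and Merle–Zaag type.

**Lemma 5.** *Let $\mathsf T$ be self-adjoint on a real Hilbert space, with spectrum consisting of eigenvalues at mutual distance at least $d>0$. Let $z$ be a bounded $C^1$ curve with values in the domain of $\mathsf T$, such that*
$$\|z'-\mathsf Tz\|\le\epsilon(t)\|z\|,\qquad\epsilon(t)\to0\quad(t\to\infty).$$
*Then either $z=0$ for all large $t$, or there is an eigenvalue $\lambda\le0$, with eigenprojection $\Pi_\lambda$, such that*
$$\|z-\Pi_\lambda z\|=o(\|z\|),\qquad\|z\|=e^{(\lambda+o(1))t}.$$

*Proof.* For an eigenvalue $\lambda$, let $E_+$ and $E_-$ be the squared norms of the spectral projections of $z$ on $[\lambda,\infty)$ and $(-\infty,\lambda)$. Then
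$$E_+'\ge2\lambda E_+-2\epsilon\|z\|^2,\qquad E_-'\le2(\lambda-d)E_-+2\epsilon\|z\|^2.$$
Where $z\ne0$, the fraction $\vartheta_\lambda=E_+/\|z\|^2$ therefore satisfies
$$\vartheta_\lambda'\ge2d\,\vartheta_\lambda(1-\vartheta_\lambda)-2\epsilon.\tag{5.6}$$

Suppose that $z(t_0)\ne0$ at a time after which $\epsilon<d/4$. Choose $\lambda$ with $\vartheta_\lambda(t_0)>\frac12$. By (5.6), $\vartheta_\lambda>\frac12$ for as long as $z\ne0$. During that time $E_+'\ge(2\lambda-4\epsilon)E_+$. So $z$ never vanishes after $t_0$.

By (5.6), each $\vartheta_\lambda$ with positive upper limit tends to $1$, and we have just found one such $\lambda$. If $\vartheta_\lambda\to1$, then $E_+'\ge(2\lambda-o(1))E_+$, so boundedness forces $\lambda\le0$.

Take the largest eigenvalue $\lambda$ with $\vartheta_\lambda\to1$. The fraction for the next eigenvalue, if there is one, tends to $0$. Hence $\|\Pi_\lambda z\|/\|z\|\to1$. The rate follows from $\|(\Pi_\lambda z)'-\lambda\Pi_\lambda z\|=o(\|\Pi_\lambda z\|)$. ∎

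### 5.4. Proof of (b) and (a)

**The angular part.** Let $\bar\psi(t)$ be the spherical mean of $\psi$, and put
$$h=\psi-\bar\psi,\qquad\mathcal N(t)=\|h\|_{C^2(S^{n-1})}+\|h_t\|_{C^1(S^{n-1})}.$$
Let $b_1=F_z(\bar\psi,\bar\psi')$ and $b_0=F_y(\bar\psi,\bar\psi')$. By (5.1), $b_1\to\alpha$ and $b_0\to0$. Taylor expansion and averaging in (5.2) give
$$\bar\psi''+F(\bar\psi,\bar\psi')=O(\mathcal N^2),\tag{5.7}$$
$$\mathcal Ph:=h_{tt}+b_1h_t+b_0h+\frac{\Delta h}{p-1}=O(\mathcal N^2).\tag{5.8}$$

On the mean-zero functions in $L^2(S^{n-1})$, let $\omega=(\alpha^2/4-\Delta/(p-1))^{1/2}$. Define
$$z_\pm=h_t+\tfrac\alpha2h\pm\omega h,\qquad z=(z_+,z_-).$$
Then $\|z\|\asymp\|h\|_{H^1}+\|h_t\|_{L^2}\to0$. By (5.1), all Sobolev norms of $h$ and $h_t$ on the sphere are bounded. Interpolation and Sobolev embedding therefore give $\mathcal N\le C\|z\|^{9/10}$. In particular $\mathcal N^2=o(\|z\|)$. So (5.8) gives
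$$z_\pm'=(-\tfrac\alpha2\pm\omega)z_\pm+g,\qquad\|g\|\le o(1)\|z\|,$$
where $g=h_{tt}+\alpha h_t+\Delta h/(p-1)$.

The eigenvalues of $\operatorname{diag}(-\frac\alpha2+\omega,-\frac\alpha2-\omega)$ are $\mu_k-\alpha>0$ and $-\mu_k$, for $k\ge1$. They are uniformly separated, since $\mu_k$ is strictly increasing and $\mu_{k+1}-\mu_k\to(p-1)^{-1/2}$. So Lemma 5 applies.

Suppose first that $z=0$ for large $t$. Then $u$ is radial near $0$. Let $B_R^*$ be the largest punctured ball on which it is radial. If $R<1$, the positivity of $M(R)$ gives $\nabla u\ne0$ on $\partial B_R$. The equation is then nondegenerate and analytic near that sphere, so $u$ is analytic there. It is therefore radial beyond $R$, a contradiction. Thus $u$ is radial in $B_1^*$.

Otherwise, there is $k\ge1$ such that $\|z\|=e^{-(\mu_k+o(1))t}$ and the degree-$k$ part of $z_-$ dominates $z$. Put $\beta=\frac32\mu_k>\alpha$. Then $\mathcal N^2=O(e^{-\beta t})$.

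**The radial profile.** Let $g_0$ denote the left side of (5.7), and let $F_1(y,z)=F(y,z)-\alpha z$. The function $\Psi=\bar\psi+v$ solves the radial equation if
$$v''+\alpha v'=-g_0-F_1(\bar\psi+v,\bar\psi'+v')+F_1(\bar\psi,\bar\psi').$$
The operator
$$(\mathcal Kg)(t)=\frac1\alpha\int_t^\infty(e^{\alpha(t'-t)}-1)g(t')\,dt'$$
is a right inverse of $\partial_t^2+\alpha\partial_t$. Since $\beta>\alpha$, it is bounded from the norm $\sup_{t\ge T}e^{\beta t}|g|$ to the norm $\sup_{t\ge T}e^{\beta t}(|v|+|v'|)$, uniformly in $T$.

The derivatives of $F_1$ tend to zero as $y\to-\infty$ and $z\to0$. So for large $T$, the contraction principle on a fixed ball gives a solution with $|v|+|v'|=O(e^{-\beta t})$. Then $U=|x|^{-\alpha}e^\Psi$ is a radial profile. It follows that the coefficients in (5.8) satisfy (5.3).

**The exact angular term.** The projection $h_k$ of $h$ on the harmonics of degree $k$ solves (5.4) with right side $O(e^{-\beta t})$. By (5.5), the Wronskian of $\phi$ and $\tilde\phi$ is comparable to $\phi\tilde\phi$. Since $\beta>\mu_k$, variation of constants from infinity gives a particular solution that is $O(e^{-\beta t})$ together with its derivative. As $h_k$ is bounded,
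$$h_k=\phi Y+O(e^{-\beta t}),\qquad h_k'=\phi'Y+O(e^{-\beta t})$$
for some harmonic $Y$ of degree $k$.

The degree-$k$ part of $z$ has size $e^{-(\mu_k+o(1))t}$, so $Y\ne0$. Since this part dominates, $\|h-\phi Y\|_{L^2(S^{n-1})}=o(\phi)$. Moreover $\mathcal P(h-\phi Y)=O(e^{-\beta t})$ pointwise. Interior elliptic estimates on unit cylinders give $h-\phi Y=o(\phi)$ uniformly. Hence
$$\log(u/U)=\psi-\Psi=\phi\,(Y+o(1)),$$
which is (1.4).

**Uniqueness.** Suppose that two triples satisfy (1.4). Then $v=\Psi_1-\Psi_2=O(e^{-\beta't})$, where $\beta'=\alpha+\frac12$. This function solves a linear equation $v''+\alpha v'=g$ with $g=o(1)v+o(1)v'$, so $v'$ obeys the same bound.

No nonzero combination of $1$ and $e^{-\alpha t}$ decays this fast, so $v=\mathcal Kg$. The bound on $\mathcal K$ with weight $e^{\beta't}$ forces $v=0$ for large $t$. Thus $U$ is unique, and (1.4) then determines $k$ and $Y$. This proves (b).

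Part (a) follows from §5.2, because $u/U-1$ is exponentially small in $t$.

### 5.5. Proof of (c)

Given $(U,k,Y)$, define $\mathcal P$ and $\phi$ using the coefficients $b_0,b_1$ along $\Psi$. For $\psi=\Psi+h$, equation (5.2) reads $\mathcal Ph=\mathcal Q[h]$. Here $\mathcal Q$ is smooth in the 2-jet of $h$ and vanishes to second order at zero. By (5.1), its derivatives are bounded uniformly for large $t$.

Fix an integer $m>n/2$. Then $H^m$ is an algebra on unit cylinders. On each such cylinder, for small $h_1,h_2$,
$$\|\mathcal Q[h_1]-\mathcal Q[h_2]\|_{H^m}\le C(\|h_1\|_{H^{m+2}}+\|h_2\|_{H^{m+2}})\|h_1-h_2\|_{H^{m+2}}.\tag{5.9}$$

Choose $\beta$ with $\mu_k<\beta<\min\{2\mu_k,\mu_{k+1}\}$. Put $\mathcal X^m=e^{-\beta t}H^m(\mathbb R\times S^{n-1})$ and $\mathcal P_0=\partial_t^2+\alpha\partial_t+\Delta/(p-1)$.

Conjugate by the weight and take the Fourier transform in $t$. On harmonics of degree $j\ge0$, $\mathcal P_0$ becomes multiplication by
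$$(i\varsigma-\beta+\mu_j)(i\varsigma-\beta+\alpha-\mu_j),\qquad\varsigma\in\mathbb R.$$
Its modulus is comparable to $1+\varsigma^2+j^2$. So $\mathcal P_0:\mathcal X^{m+2}\to\mathcal X^m$ is an isomorphism.

Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. On the unit ball of $\mathcal X^{m+2}$, consider the map
$$v\mapsto\mathcal P_0^{-1}\Big[\chi(t-T)\big(\mathcal Q[\phi Y+v]-(b_1-\alpha)v_t-b_0v\big)\Big].$$
The functions $b_1-\alpha$ and $b_0$ tend to zero with all their derivatives. By (5.4), all derivatives of $\phi$ are $O(\phi)$. So by (5.9), the Lipschitz constant of the map tends to zero as $T\to\infty$. The image of $0$ also tends to zero, since $\beta<2\mu_k$.

For large $T$ there is therefore a fixed point $v$. By Sobolev embedding, $v=O(e^{-\beta t})$ in $C^2$. Then $u=U\exp(\phi Y+v)$ is a positive classical solution for $0<|x|<e^{-T-1}$, and it satisfies (1.4). ∎

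## References

1. P. Aviles, *Local behavior of solutions of some elliptic equations*, Comm. Math. Phys. 108 (1987).
2. M.-F. Bidaut-Véron, *Local and global behavior of solutions of quasilinear equations of Emden–Fowler type*, Arch. Rational Mech. Anal. 107 (1989).
3. A. Björn, J. Björn, S. Eriksson-Bique, X. Zhou, *Uniqueness and nonuniqueness of $p$-harmonic Green functions on weighted $\mathbf R^n$ and metric spaces*, arXiv:2505.19074.
4. H. Brezis, P.-L. Lions, *A note on isolated singularities for linear elliptic equations*, Adv. Math. Suppl. Stud. 7A (1981).
5. L. Caffarelli, R. Hardt, L. Simon, *Minimal surfaces with isolated singularities*, Manuscripta Math. 48 (1984).
6. H. Chan, A. DelaTorre, *An analytic construction of singular solutions related to a critical Yamabe problem*, arXiv:1912.10352.
7. E. Coddington, N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.
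8. N. Garofalo, *Uniqueness of the fundamental solution for quasilinear equations of $p$-Laplacian type on Carnot groups*, arXiv:2612.06665.
9. M. Guedda, L. Véron, *Local and global properties of solutions of quasilinear elliptic equations*, J. Differential Equations 76 (1988).
10. Q. Han, X. Li, Y. Li, *Asymptotic expansions of solutions of the Yamabe equation and the $\sigma_k$-Yamabe equation near isolated singular points*, Comm. Pure Appl. Math. 74 (2021).
11. N. Korevaar, R. Mazzeo, F. Pacard, R. Schoen, *Refined asymptotics for constant scalar curvature metrics with isolated singularities*, Invent. Math. 135 (1999).
12. S. Ma, S. Zang, *Isolated singularities of solutions of certain quasi-linear elliptic inequalities*, arXiv:2505.12604.
13. S. Ma, S. Zang, *Isolated singularities of certain quasi-linear elliptic inequalities II*, arXiv:2610.29113.
14. S. Ma, S. Zang, *Sharp bounds and asymptotic profiles for Lane–Emden systems at the Serrin threshold*, arXiv:2611.03483.
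15. P. Poláčik, P. Quittner, P. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I*, Duke Math. J. 139 (2007).
16. J. Serrin, *Local behavior of solutions of quasi-linear equations*, Acta Math. 111 (1964).
17. S. Taliaferro, *Isolated singularities of nonlinear elliptic inequalities. II*, Indiana Univ. Math. J. 55 (2006).
18. M. Xu, H. Yang, *Isolated singularities of weak solutions to the Serrin-critical $p$-Laplace equation*, arXiv:2610.23045.
19. M. Xu, H. Yang, *Isolated singularities of weak solutions to the quasilinear Lane–Emden equation*, arXiv:2611.30803.
20. H. Yang, *Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities*, arXiv:2611.09440.
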